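\documentclass{amsart}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}

\def\zp{\mathbb{Z}_p}
\def\ve{\varepsilon}

\begin{document}
\title[The Glibichuk--Konyagin theorem]{A short proof of the
Glibichuk--Konyagin theorem on sums of product sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}\label{sec1}

Throughout, $p$ is a prime, $\zp$ is the field with $p$ elements, and all
sets are nonempty. For $X,Y\subset\zp$, the sets of pairwise sums,
differences and products are $X+Y$, $X-Y$ and $XY$. For $\xi\in\zp$ and
$k\in\mathbb N$ put $\xi*X=\{\xi x:\,x\in X\}$ and
$$kX=\underbrace{X+\dots+X}_{k},\qquad X^k=\underbrace{X\cdots X}_{k}.$$
So $NA^n$ consists of the sums of exactly $N$ products, each having $n$
factors from $A$. We ask how large $|A|$ and $N$ have to be to force
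\begin{equation}\label{basis}
NA^n=\zp.
\end{equation}

For $n=1$ the answer comes from the Cauchy--Davenport theorem
(\cite{TV}, Theorem 5.4):
\begin{equation}\label{CD}
|X+Y|\geq\min(|X|+|Y|-1,p).
\end{equation}
For $n=2$ it comes from Glibichuk's theorem \cite{Gl1} that $8XY=\zp$ when
$|X||Y|>p$ and $Y$ is either equal to $-Y$ or disjoint from it. The
exponential sum estimates of \cite{BGK} give (\ref{basis}) for
$|A|>p^\delta$, with some $n$ and $N$ depending on $\delta$. Intervals show
that $n\geq1/\delta$ is necessary here. Glibichuk and Konyagin \cite{GK}
proved that every $n>1/\delta$ will do. The purpose of this note is to give
a simpler proof of their theorem, which we state with an explicit constant.

\begin{theorem}\label{th1}
Suppose that $n\geq2$ is an integer, $0<\ve<n$ and $\delta\geq1/(n-\ve)$.
Then every $A\subset\zp$ with $|A|>p^\delta$ satisfies (\ref{basis}) for some
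$$N\leq20\cdot4^n\log(2+1/\ve).$$
\end{theorem}

The method of \cite{GK} was later applied to Waring's problem in
\cite{CP,CC}, and the question for arbitrary finite fields was studied in
\cite{Gl2}. Green's notes \cite{Gr} contain a short account of the weaker
statement that $kA^k-kA^k=\zp$ for some $k=k(\delta)$. For the full theorem,
the simplest earlier proof known to us is the original one.

We keep two ideas from that proof. One is to enlarge a set by means of a
dilation factor lying next to a quotient of differences; it goes back to
\cite{BKT} and (\cite{TV}, Section 2.8). The other is to remove minus signs
by Ruzsa's inequality. What we change is the measure of size. We use
$$\rho(X)=\frac{|\zp\setminus X|}{|X|}=\frac p{|X|}-1,$$
which is sensitive both to small sets and to sets that almost fill $\zp$.
On average, adding a dilate of $Y$ divides $\rho$ by at least $|Y|$
(Lemma \ref{mean}). This has two effects.

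First, growth is described by the linear recursion
$\rho(D_{k+1})\leq\rho(D_k)/|A|$ for suitable sets $D_k$. No error terms
accumulate, and small sets $A$ need no separate treatment. Second, the same
lemma finishes the proof. So Glibichuk's theorem, the splitting into
symmetric and antisymmetric parts, and the four concluding cases of
\cite{GK} are all unnecessary. In addition, an extremal choice in
Lemma \ref{walk} removes the usual dichotomy according to whether
$(X-X)/(Y-Y)$ is the whole field. The only results used without proof for
Theorem \ref{th1} are (\ref{CD}) and the Cauchy--Schwarz inequality.

It was left open in \cite{GK} whether, for $n>2$, the condition
$|A|>p^{1/n}$ implies (\ref{basis}) with $N$ depending only on $n$. We have
not found an answer in the later literature. Lemma \ref{mean} leads to one
by a different short argument, at the price of a worse dependence on $n$.

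\begin{theorem}\label{th2}
If $n\geq2$, $A\subset\zp$ and $|A|>p^{1/n}$, then (\ref{basis}) holds with
$N=12^n(n+1)^{n-1}$.
\end{theorem}

Sections \ref{sec2}--\ref{sec4} contain the lemmata, and Theorem \ref{th1}
is deduced in Section \ref{sec5}. Section \ref{sec6}, on Theorem \ref{th2},
is a supplement and plays no part in the proof of Theorem \ref{th1}.

\section{On sums of a set and a dilate}\label{sec2}

The first lemma is the second moment computation of Bourgain, Katz and Tao
\cite{BKT} (see also \cite{MP}), expressed in terms of $\rho$.

\begin{lemma}\label{mean}
For all $X,Y\subset\zp$,
$$\frac1p\sum_{\xi\in\zp}\rho(X+\xi*Y)\leq\frac{\rho(X)}{|Y|}.$$
\end{lemma}
{\bf The proof of Lemma \ref{mean}.} Let $E(\xi)$ count the solutions of
$x+\xi y=x'+\xi y'$ with $x,x'\in X$ and $y,y'\in Y$. By the
Cauchy--Schwarz inequality, $|X|^2|Y|^2\leq|X+\xi*Y|E(\xi)$. A quadruple
with $y\neq y'$ is a solution for exactly one $\xi$. A quadruple with $y=y'$
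is a solution for every $\xi$ if $x=x'$, and for none otherwise. Hence
$$\sum_{\xi\in\zp}\frac1{|X+\xi*Y|}
\leq\frac{|X|^2|Y|(|Y|-1)+p|X||Y|}{|X|^2|Y|^2}=1+\frac{\rho(X)}{|Y|}.$$
Subtracting $1$ from both sides gives the lemma.

\medskip
A form of S\'ark\"ozy's theorem \cite{Sa} on the equation $a+b=cd$ follows
at once.

\begin{corollary}\label{cover}
If $U,X,Y\subset\zp$ and $|U|^2|X||Y|\geq p^3$, then $2U+XY=\zp$.
\end{corollary}
{\bf The proof of Corollary \ref{cover}.} Suppose that $z\notin2U+XY$. For
each $\xi\in X$ the set $U+\xi*Y$ misses $z-U$, so
$\rho(U+\xi*Y)\geq|U|/p$. Since $\rho$ is nonnegative, Lemma \ref{mean} gives
$$\frac{|X||U|}{p^2}\leq\frac{\rho(U)}{|Y|}<\frac p{|U||Y|},$$
contrary to the hypothesis.

\section{Lemmata on growth}\label{sec3}

\begin{lemma}\label{walk}
If $X,Y\subset\zp$, $|Y|\geq2$ and $b\in\zp\setminus\{0\}$, then
$$\rho(2XY-2XY+b*Y^2-b*Y^2)\leq\rho(X)/|Y|.$$
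\end{lemma}
{\bf The proof of Lemma \ref{walk}.} The sequence $b,2b,\dots,pb$ runs
through $\zp$. Let $\xi$ be its first term at which $|X+\xi*Y|$ attains its
maximum. By Lemma \ref{mean}, $\rho(X+\xi*Y)\leq\rho(X)/|Y|$.

The map $(x,y)\mapsto x+(\xi-b)y$ is not injective on $X\times Y$: either
$\xi-b=0$, or its image has fewer than $|X+\xi*Y|\leq|X||Y|$ elements. So
$(\xi-b)(y_1-y_2)=x_1-x_2$ for some $x_1,x_2\in X$ and distinct
$y_1,y_2\in Y$. For all $x\in X$ and $y\in Y$ we then have
$$(y_1-y_2)(x+\xi y)=(y_1-y_2)x+(x_1-x_2)y+b(y_1-y_2)y.$$
Thus the set in the lemma contains a dilate of $X+\xi*Y$ by a nonzero
factor, and the inequality follows.

\medskip
From now on $A\subset\zp$ has at least two elements. Fix a nonzero $a\in A$,
and put
$$S_k=4^kA^k,\qquad m_k=\min(|A|^k,p).$$

\begin{lemma}\label{diff}
For every $k\geq1$ we have $|S_k-S_k|\geq m_k$.
\end{lemma}
{\bf The proof of Lemma \ref{diff}.} Let $N_k=(4^k-1)/3$ and
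$D_k=N_kA^k-N_kA^k$. Since $N_{k+1}=4N_k+1$,
$$2D_kA-2D_kA+a^{k-1}*A^2-a^{k-1}*A^2\subset D_{k+1},$$
and Lemma \ref{walk} yields $\rho(D_{k+1})\leq\rho(D_k)/|A|$. As
$\rho(D_1)<p/|A|$, we get
$$\frac p{|D_k|}=1+\rho(D_k)<1+\frac p{|A|^k}\leq\frac{2p}{m_k}.$$
Hence $2|D_k|-1\geq m_k$, and $|2D_k|\geq m_k$ by (\ref{CD}). Finally,
$2D_k\subset S_k-S_k$, because $2N_k\leq4^k$ and $0\in A^k-A^k$.

\section{Ruzsa's inequality and the removal of signs}\label{sec4}

We need one case of Ruzsa's triangle inequality (\cite{TV}, Lemma 2.6), and
include his proof.

\begin{lemma}\label{ruzsa}
If $U,S\subset\zp$, then $|U+S|^2\geq|U||S-S|$.
\end{lemma}
{\bf The proof of Lemma \ref{ruzsa}.} For each $d\in S-S$ fix
$s_d,s_d'\in S$ with $d=s_d-s_d'$. The map $(u,d)\mapsto(u+s_d,u+s_d')$ is
injective on $U\times(S-S)$, since the difference of the two coordinates
determines $d$, and then $u$ is determined too.

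\begin{lemma}\label{sums}
For all integers $k,r\geq1$ we have $|rS_k|\geq m_k|A|^{-4/2^r}$.
\end{lemma}
{\bf The proof of Lemma \ref{sums}.} The case $(k,r)=(1,1)$ holds because
$|S_1|\geq|A|$. The case $(k,r)$ implies the case $(k,r+1)$, since
$$|(r+1)S_k|^2\geq|rS_k|\,m_k$$
by Lemmas \ref{ruzsa} and \ref{diff}. The case $(k,2)$ implies the case
$(k+1,1)$, since $S_{k+1}\supset a*(4S_k)$ and therefore
$$|S_{k+1}|\geq|2S_k|\geq m_k|A|^{-1}\geq m_{k+1}|A|^{-2}.$$
These two steps reach every pair $(k,r)$.

\section{The proof of Theorem \ref{th1}}\label{sec5}

The hypothesis gives $|A|\geq2$ and $|A|^n>p|A|^\ve$. Put
$\eta=\min(\ve,1)$. Then
$$m_n=p,\qquad m_{n-1}|A|=\min(|A|^n,p|A|)\geq p|A|^\eta.$$
Take $r=\lceil\log_2(12/\eta)\rceil$, $U=rS_n$ and $X=rS_{n-1}$. By
Lemma \ref{sums},
$$|U|^2|X||A|\geq p^3|A|^{\eta-12/2^r}\geq p^3.$$
Corollary \ref{cover} now shows that
$$\zp=2U+XA\subset(2r4^n+r4^{n-1})A^n.$$
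So (\ref{basis}) holds with $N=9r4^{n-1}$. Since
$r\leq5+\log_2(1/\eta)\leq6\log_2(2+1/\ve)$, we have
$N\leq20\cdot4^n\log(2+1/\ve)$. Theorem \ref{th1} is proved.

\section{The proof of Theorem \ref{th2}}\label{sec6}

We shall write every element of $\zp$ as an $n\times n$ determinant whose
expansion has no minus signs. The idea of starting from a linear form that
is surjective on a Cartesian product is due to Edgar and Miller \cite{EM},
and was used in finite fields in \cite{BKT}. For $n=2$, the use of
surjectivity to obtain a relation with prescribed signs appears in
\cite{Gl1}.

Let $W$ be a vector space over $\zp$ with basis $e_1,\dots,e_n$, and put
$e_0=0$. We use the notation $kT$ for sumsets in $W$ as well.

\begin{lemma}\label{span}
Let $L$ be a linear form on $W$ and let $T\subset W$. If $L(T)=\zp$ and
$T-T$ spans $W$, then $3T\cap\ker L$ spans $\ker L$.
\end{lemma}
{\bf The proof of Lemma \ref{span}.} Let $V$ be the span of $3T\cap\ker L$.
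If $s,s'\in2T$ and $L(s)=L(s')$, then $s\equiv s'\pmod V$. Indeed, for
$t\in T$ with $L(t)=-L(s)$, both $s+t$ and $s'+t$ lie in $V$.

Fix $t_0,t_1\in T$ with $L(t_0)=0$ and $L(t_1)=1$. By induction on
$x=0,1,\dots,p-1$, every $t\in T$ with $L(t)=x$ satisfies
$$t\equiv t_0+x(t_1-t_0)\pmod V.$$
For $x=0$ this follows from $t+t_0\equiv t_0+t_0$. For $x>0$ it follows from
$t+t_0\equiv t'+t_1$, where $t'\in T$ and $L(t')=x-1$. Thus $V$ and
$t_1-t_0$ span a space containing $T-T$. So $\dim V\geq n-1$, and
$V=\ker L$.

\medskip
We turn to the theorem. Put $B=2A$. By (\ref{CD}),
$|B|\geq\min(3|A|/2,p)$. As $(3/2)^n\geq n$ and $p^{n-1}\geq n$, it follows
that $|B|^n\geq np$. For $1\leq j\leq n$ let
$$R_j=\Bigl\{\sum_{0\leq i\leq n,\ i\neq j}b_i(e_j-e_i):\,b_i\in B\Bigr\}.$$
For fixed $j$ the $n$ vectors $e_j-e_i$ form a basis of $W$. Hence
$R_j-R_j$ spans $W$. Also, for a uniformly random linear form $L$, the $n$
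values $L(e_j-e_i)$ are independent and uniform in $\zp$. Applying
Lemma \ref{mean} $n$ times, starting from $X=\{0\}$, we find that the mean
of $\rho(L(R_j))$ is at most $(p-1)/|B|^n<1/n$. We can therefore fix $L$ with
$\sum_j\rho(L(R_j))<1$. Then $|L(R_j)|>p/2$, and so $L(2R_j)=\zp$, for
every $j$.

By Lemma \ref{span} with $T=2R_j$, each set $6R_j\cap\ker L$ spans
$\ker L$. So we can choose, one after another, linearly independent vectors
$v_j\in6R_j\cap\ker L$ for $j=1,\dots,n-1$. The linear form
$v\mapsto\det(v_1,\dots,v_{n-1},v)$ has kernel $\ker L$, and is thus a
nonzero multiple of $L$. Consequently $\det(v_1,\dots,v_n)$ takes every
value in $\zp$ as $v_n$ runs over $6R_n$.

Write $v_j=\sum_{i\neq j}w_{j,i}(e_j-e_i)$ with $w_{j,i}\in12A$. By
multilinearity,
$$\det(v_1,\dots,v_n)=\sum_f\det(e_1-e_{f(1)},\dots,e_n-e_{f(n)})
\prod_{j=1}^nw_{j,f(j)},$$
where $f$ runs over the maps $\{1,\dots,n\}\to\{0,\dots,n\}$ without fixed
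points. We now argue as in the classical matrix-tree theorem. If $f$ has a
cycle, the vectors $e_j-e_{f(j)}$ along it sum to zero, and the coefficient
vanishes. Otherwise the edges $j\to f(j)$ form a tree directed towards $0$.
Ordering the indices by their distance from $0$ then makes the matrix
triangular with unit diagonal, and the coefficient is $1$. By Cayley's
formula there are $(n+1)^{n-1}$ trees on $\{0,\dots,n\}$. Each of the
corresponding products lies in $12^nA^n$, and Theorem \ref{th2} follows.

\begin{thebibliography}{BGK}

\bibitem[BGK]{BGK} J.~Bourgain, A.~A.~Glibichuk, S.~V.~Konyagin,
\emph{Estimates for the number of sums and products and for exponential sums
in fields of prime order}, J. London Math. Soc. (2) {\bf73} (2006), 380--398.

\bibitem[BKT]{BKT} J.~Bourgain, N.~Katz, T.~Tao, \emph{A sum-product
estimate in finite fields, and applications}, Geom. Funct. Anal. {\bf14}
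(2004), 27--57.

\bibitem[CC]{CC} T.~Cochrane, J.~Cipra, \emph{Sum-product estimates applied
to Waring's problem over finite fields}, Integers {\bf11} (2011), A68.

\bibitem[CP]{CP} T.~Cochrane, C.~Pinner, \emph{Sum-product estimates applied
to Waring's problem mod $p$}, Integers {\bf8} (2008), A46.

\bibitem[EM]{EM} G.~A.~Edgar, C.~Miller, \emph{Borel subrings of the reals},
Proc. Amer. Math. Soc. {\bf131} (2003), 1121--1129.

\bibitem[Gl1]{Gl1} A.~A.~Glibichuk, \emph{Combinatorial properties of sets
of residues modulo a prime and the Erd\H{o}s--Graham problem}, Math. Notes
{\bf79} (2006), 356--365.

\bibitem[Gl2]{Gl2} A.~A.~Glibichuk, \emph{Sums of powers of subsets of an
arbitrary finite field}, Izv. Math. {\bf75} (2011), 253--285.

\bibitem[GK]{GK} A.~A.~Glibichuk, S.~V.~Konyagin, \emph{Additive properties
of product sets in fields of prime order}, Additive Combinatorics, CRM Proc.
Lecture Notes {\bf43}, Amer. Math. Soc., 2007, 279--286; arXiv:math/0702729.

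\bibitem[Gr]{Gr} B.~Green, \emph{Sum-product phenomena in $\mathbb F_p$: a
brief introduction}, arXiv:0904.2075.

\bibitem[MP]{MP} B.~Murphy, G.~Petridis, \emph{A point-line incidence
identity in finite fields, and applications}, arXiv:1601.03981.

\bibitem[Sa]{Sa} A.~S\'ark\"ozy, \emph{On sums and products of residues
modulo $p$}, Acta Arith. {\bf118} (2005), 403--409.

\bibitem[TV]{TV} T.~Tao, V.~Vu, \emph{Additive Combinatorics}, Cambridge
University Press, 2006.

\end{thebibliography}
\end{document}
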